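# Simpler Knapsack via Bisection and Reduced Profits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann, Dürr and Polak (ESA 2024) proved that Knapsack with $n$ items, capacity $t$ and largest profit $p_{\max}$ can be solved in randomized time $\widetilde O(n+t\sqrt{p_{\max}})$. We give a short proof of this theorem. Its only outside tools are the Fast Fourier Transform, Bernstein's inequality and Chebyshev's bound on primes.

Both main parts of the original proof become simpler. For monotone max-plus convolution, a pruned bisection replaces the hierarchy of segments. For Knapsack itself, one inequality about reduced profits makes balancing unnecessary, and a single recursion replaces two nested algorithms.

## 1 Introduction

A Knapsack instance has a capacity $t\in\mathbb N$ and a set $\mathcal I$ of $n$ items, each with a weight $w_i\in\mathbb N$ and a profit $p_i\in\mathbb N$. Writing $w(Y)$ and $p(Y)$ for the total weight and profit of a set $Y$, we seek
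$$\mathrm{OPT}:=\max\{p(Y): Y\subseteq\mathcal I,\ w(Y)\le t\}.$$
The problem is NP-hard, but Bellman's dynamic program solves it in time $O(nt)$. Much later work improves on this when the largest weight $w_{\max}$ or the largest profit $p_{\max}$ is small; see Table 1.

Recently, Alman and Vassilevska Williams [AV26] obtained a truly subquadratic algorithm for min-plus convolution, and thereby for Knapsack. Its exponent is close to 2, so it does not subsume the bounds for small profits.

**Table 1.** Selected running times for Knapsack.

| Reference | Running time |
|---|---|
| Bellman [Bel56] | $O(nt)$ |
| Bateni, Hajiaghayi, Seddighin and Stein [BHSS18] | $\widetilde O(n+t\,p_{\max})$ |
| Bringmann and Cassis [BC22] | $\widetilde O(n+(t+\mathrm{OPT})^{1.5})$ |
| Bringmann [Bri24] and Jin [Jin24], simplified by Vaughn [Vau26] | $\widetilde O(n+\min\{w_{\max},p_{\max}\}^2)$ |
| Bringmann, Dürr and Polak [BDP24], simplified here | $\widetilde O(n+t\sqrt{p_{\max}})$ |

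### 1.1 Our results

We give a new proof of the main theorem of [BDP24].

**Theorem 1.** *For every constant $c$, Knapsack can be solved with probability at least $1-n^{-c}$ in worst-case time $\widetilde O(n+t\sqrt{p_{\max}})$.*

The proof in [BDP24], the only one we are aware of, has four components.

1. A monotone max-plus convolution algorithm, adapted from Chi, Duan, Xie and Zhang [CDXZ22].
2. A Knapsack algorithm for bounded total profit, adapted from [BC22]. It groups the items by weight and profit, splits each group at random, applies color coding and merges the results in a tree.
3. A second random tree, which runs the previous algorithm at its leaves. It handles *balanced* instances, where $t/w_{\max}=\Theta(\mathrm{OPT}/p_{\max})$, using concentration of both weights and profits.
4. A reduction to balanced instances. It divides the items into three classes, limits the changes to two of them by an exchange argument, and solves each class for a range of targets.

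We give a much shorter algorithm for the first component and replace the other three by one recursion. The analysis of that recursion follows a single optimal solution and needs concentration only for its weight. We do not treat the three other running times or the lower bound of [BDP24].

### 1.2 Technical overview

The recursion handles heavy items by color coding, halves the other items at random, and combines the three results by max-plus convolution. Color coding [AYZ95] was combined with random splitting by Bringmann [Bri17] for Subset Sum, and carried over to Knapsack in [CMWW19, BC22]. A recursion of this shape appears in work of Bringmann and Nakos [BN21]. As in [BC23, HX24, BDP24], we keep only weights in a window of square-root size around their expectation. Two further tools give the running time.

#### Convolution by bisection

The *height* of a non-decreasing sequence is its last entry minus its first.

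**Theorem 2.** *Let $N,M\ge1$. The max-plus convolution of two non-decreasing integer sequences of length at most $N$ and height at most $M$ can be computed, without error, in expected time $\widetilde O(N\sqrt M)$.*

This bound is due to [CDXZ22] for $M=O(N)$ and to [BDP24] in general. We keep the strategy of [CDXZ22]: count solutions modulo a random prime, and subtract the false positives, which are found by a coarse-to-fine search. Such counting was used earlier for 3SUM [CGI+16]. We also use the reduction to three candidate values as formulated by Jin, Park, Saha and Xu [JPSX26], who streamlined the algorithm and derandomized it with a subpolynomial overhead.

To find the false positives, [CDXZ22, BDP24, JPSX26] reduce to instances with small residues, separate the high-order and low-order parts of the entries, and maintain sets of segments on which rounded entries are constant. We show that it suffices to bisect the index range and abandon an interval when its endpoints rule out a false positive.

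#### Reduced profits instead of balancing

Assume that weights and profits are positive and that not all items fit. Sort the items by non-increasing ratio $p_i/w_i$, and let $b$ be the first index with $w_1+\dots+w_b>t$. For $J\subseteq\mathcal I$ define
$$\rho:=\frac{p_b}{w_b},\qquad W:=\frac{2p_{\max}}{\rho},\qquad g(J):=\sum_{i\in J}\max\{0,\ p_i-\rho w_i\}.$$
The numbers $p_i-\rho w_i$ are the *reduced profits*. Summing them over $Y$ gives
$$p(Y)\le g(J)+\rho\,w(Y)\qquad\text{for all }Y\subseteq J. \tag{1}$$
An optimal solution nearly attains this bound on every set $J$.

**Lemma 3.** *Let $Z$ be an optimal solution. Then*

*(a) $p(Z\cap J)\ge g(J)+\rho\,w(Z\cap J)-p_{\max}$ for every $J\subseteq\mathcal I$;*

*(b) $w(Z)\ge t-W$, and every item of $Z$ has weight at most $W$.*

This is a form of the classical bound of Dembo and Hammer [DH80]. What matters here is that the weight of $Z\cap J$ determines its profit up to $p_{\max}$. A narrow window of weights therefore gives a narrow window of profits, whether or not the instance is balanced.

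### 1.3 Outline

Section 2 fixes notation. Section 3 derives Theorem 1 from Lemma 3 and Theorem 2, which are proved from scratch in Sections 4 and 5, respectively.

## 2 Preliminaries

**Knapsack.** We discard items with $p_i=0$ or $w_i>t$. We also remove items with $w_i=0$ and add their profit to the answer. If all remaining items fit, we are done. Hence we assume $1\le w_i\le t<w(\mathcal I)$ and $p_i\ge1$. In particular, $W\ge2$.

Logarithms are binary. The notation $\widetilde O$ hides factors polylogarithmic in $n,t,p_{\max}$, or in $N,M$ for convolution. Since $t<nw_{\max}$, this agrees with the convention of [BDP24].

**Max-plus convolution.** A *sequence* is an integer array indexed by a finite, possibly empty, interval of integers. The max-plus convolution of $A$ and $B$ is
$$(A\star B)[k]:=\max_{i+j=k}\,(A[i]+B[j]),$$
defined whenever $k$ is the sum of an index of $A$ and an index of $B$.

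If $A$ and $B$ are non-decreasing, then so is $A\star B$: unless $k$ is the last index, one coordinate of a maximizing pair $(i,j)$ can be incremented. The length of $A\star B$ is at most the sum of the two lengths, and the same holds for heights. An empty sequence has height 0.

**Sound sequences.** A sequence $C$ is *sound* for a set $J$ of items if it is non-decreasing and each entry $C[x]$ is the profit of a subset of $J$ of weight at most $x$. It *captures* a set $Y$ if $w(Y)$ is one of its indices and $C[w(Y)]\ge p(Y)$. The definitions immediately give the following.

**Observation 4.** *Let $C_1,C_2$ be sound for disjoint sets $J_1,J_2$. Then $C_1\star C_2$ is sound for $J_1\cup J_2$. If $C_1$ captures $Y_1\subseteq J_1$ and $C_2$ captures $Y_2\subseteq J_2$, then $C_1\star C_2$ captures $Y_1\cup Y_2$.*

**Standard tools.** We use three textbook facts.

- *FFT.* Two polynomials with 0/1 coefficients, of degree less than $N$ in $x$ and less than $q$ in $y$, can be multiplied over $\mathbb Z$ in time $\widetilde O(Nq)$.
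- *Chebyshev's bound.* The $R$-th prime is $O(R\log(R+1))$. A sieve thus lists the first $R$ primes in time $\widetilde O(R)$.
- *Bernstein's inequality* (see [DP09]). Let $X$ be a sum of independent random variables with values in $[0,m]$, and let $\mu=\mathbb E X$. Then $\operatorname{Var}X\le m\mu$, and for $s>0$,
$$\Pr[\,|X-\mu|\ge s\,]\le2\exp\Big(-\frac{s^2}{2m\mu+\frac23ms}\Big). \tag{2}$$

## 3 Knapsack algorithm

Fix an optimal solution $Z$, and set $\lambda:=6+\lceil\log t\rceil$.

### 3.1 Solutions with few items

We begin with the usual color coding step.

**Lemma 5.** *Let $H$ be a set of items, each of weight at most $m$, where $m\ge1$. In expected time $\widetilde O(|H|+m\sqrt{p_{\max}})$ we can compute a sequence $\mathrm{Few}(H,m)$ that is sound for $H$ and has length $\widetilde O(m)$ and height $\widetilde O(p_{\max})$. It captures any fixed $Y\subseteq H$ with $|Y|\le5\lambda$ with probability at least $1-2^{-\lambda}$.*

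*Proof.* Give each item one of $\kappa:=25\lambda^2$ colors, independently and uniformly. For a color $a$ and an integer $0\le x\le m$, let $S_a[x]$ be the largest profit of an item of color $a$ and weight at most $x$, or 0 if there is none. Prefix maxima give all these sequences in time $O(|H|+\kappa m)$. Each $S_a$ is sound for its color class and captures all subsets of that class with at most one element.

Compute $S:=S_1\star\dots\star S_\kappa$. All partial products have indices in $[0,\kappa m]$ and entries in $[0,\kappa p_{\max}]$, so this takes expected time $\widetilde O(m\sqrt{p_{\max}})$ by Theorem 2. By Observation 4, $S$ is sound for $H$, and it captures $Y$ unless two items of $Y$ share a color. That happens with probability at most $\binom{5\lambda}{2}/\kappa\le1/2$. Return the entrywise maximum of $\lambda$ independent copies of $S$. ∎

### 3.2 $\widetilde O(n+t\sqrt{p_{\max}})$-time algorithm

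**Idea.** A call receives a set $J$ of items and a budget $\tau$, which approximates $w(Z\cap J)$. Its task is to capture $Z\cap J$. It can therefore delete indices far from $\tau$, and entries too small to be consistent with Lemma 3(a). The first deletion bounds the length of its output, and the second bounds the height.

**Algorithm.** We compute $\rho$ and $W$, and run Algorithm 1 to obtain
$$C:=\mathrm{Solve}(\{i\in\mathcal I:w_i\le W\},\ t).$$
The answer is the largest entry $C[x]$ with $x\le t$, or 0 if there is none.

> **Algorithm 1:** $\mathrm{Solve}(J,\tau)$
>
> 1. If $\tau<1$, return the sequence with the single entry 0 at index 0.
> 2. Set $m:=\min\{\tau,W\}$ and $r:=\lceil2\lambda\sqrt{\tau m}\,\rceil$.
> 3. Set $H:=\{i\in J:w_i>\tau/2\}$. Put each item of $J\setminus H$ into $J_1$ or $J_2$ by an independent fair coin.
> 4. Compute $D:=\mathrm{Solve}(J_1,\tau/2)\star\mathrm{Solve}(J_2,\tau/2)\star\mathrm{Few}(H,m)$ using Theorem 2.
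> 5. Return $D$ restricted to the indices $x$ with $|x-\tau|\le r$ and $D[x]\ge g(J)+\rho(\tau-r)-p_{\max}$.

Budgets are not rounded, so the calls form a fixed complete binary tree with $\tau=t/2^\ell$ at depth $\ell$. A call is *internal* if $\tau\ge1$. There are fewer than $2t$ internal calls and at most $2t$ leaves. In every call, each item of $J$ has weight at most $\min\{\tau,W\}$. Hence Lemma 5 applies in line 4, and $J=\emptyset$ at the leaves.

#### 3.2.1 Correctness of Algorithm 1

Every call returns a sequence that is sound for $J$. Indeed, by induction and Observation 4, $D$ is sound for $J$. In particular $D$ is non-decreasing, so line 5 keeps an interval of indices. It follows that the answer never exceeds $\mathrm{OPT}$.

An internal call is *good* if $|w(Z\cap J)-\tau|\le r$ and $\mathrm{Few}(H,m)$ captures $Z\cap H$.

**Lemma 6.** *Each internal call is good with probability at least $1-3\cdot2^{-\lambda}$.*

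*Proof.* Fix a position in the tree, with budget $\tau\ge1$. By Lemma 3(b), the root receives all of $Z$. The items of $Z$ of weight at most $\tau$ reach our call independently, each with probability $\tau/t$, and heavier items never do. Thus $X:=w(Z\cap J)$ is a sum of independent variables with values in $[0,m]$.

Its mean $\mu$ satisfies $\tau-m\le\mu\le\tau$. The upper bound holds because $w(Z)\le t$. The lower bound is trivial if $m=\tau$. Otherwise $m=W<\tau$, and Lemma 3(b) gives
$$\mu=\frac\tau t\,w(Z)\ge\frac\tau t\,(t-W)\ge\tau-m.$$

Apply (2) with $s:=\lambda\sqrt{\tau m}\le\lambda\tau$. Since $\lambda\ge6$,
$$\Pr[\,|X-\mu|\ge s\,]\le2\exp\Big(-\frac{\lambda^2\tau m}{(2+\frac23\lambda)\,\tau m}\Big)\le2e^{-\lambda}.$$
Outside this event, $|X-\tau|\le s+m\le r$. Items of $H$ weigh more than $\tau/2$, and $r\le(2\lambda+1)\tau$, so we then also have
$$|Z\cap H|\le\frac{\tau+r}{\tau/2}\le4\lambda+4\le5\lambda.$$
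Conditioned on any such $J$, Lemma 5 fails to capture $Z\cap H$ with probability at most $2^{-\lambda}$. Adding the two failure probabilities proves the claim. ∎

**Lemma 7.** *With probability at least $9/10$, the answer equals $\mathrm{OPT}$.*

*Proof.* By a union bound, all internal calls are good except with probability $6t\cdot2^{-\lambda}<1/10$. Assuming they are, we show by induction that the output of every call captures $Z\cap J$.

At a leaf this holds because $J=\emptyset$. In an internal call, $D$ captures $Z\cap J$ by Observation 4. The index $x:=w(Z\cap J)$ satisfies $|x-\tau|\le r$, and Lemma 3(a) gives
$$D[x]\ge p(Z\cap J)\ge g(J)+\rho x-p_{\max}\ge g(J)+\rho(\tau-r)-p_{\max}.$$
So line 5 keeps $x$, completing the induction. At the root we obtain $C[w(Z)]\ge\mathrm{OPT}$, where $w(Z)\le t$. ∎

#### 3.2.2 Running time of Algorithm 1

**Lemma 8.** *The algorithm takes expected time $\widetilde O(n+t\sqrt{p_{\max}})$.*

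*Proof.* Consider an internal call. By soundness and (1), every entry kept in line 5 is at most $g(J)+\rho(\tau+r)$. Also, $\rho=2p_{\max}/W\le2p_{\max}/m$. Hence, whatever the random choices, the output has
$$\text{length}\le2r+1=\widetilde O\big(\sqrt{\tau m}\big),\qquad\text{height}\le2\rho r+p_{\max}=\widetilde O\big(p_{\max}\sqrt{\tau/m}\big).$$
The outputs of the two children obey the same bounds, because $r$ is non-decreasing in $\tau$. By Lemma 5 and $m\le\tau$, the two $\widetilde O$-bounds also hold for $\mathrm{Few}(H,m)$. By Theorem 2, the two convolutions in line 4 thus take expected time
$$\widetilde O\Big(\sqrt{\tau m}\cdot\sqrt{p_{\max}}\,(\tau/m)^{1/4}\Big)=\widetilde O\big(\tau^{3/4}m^{1/4}\sqrt{p_{\max}}\big)\le\widetilde O\big(\tau\sqrt{p_{\max}}\big).$$

Including Lemma 5, the call spends expected time $\widetilde O(|J|+\tau\sqrt{p_{\max}})$ outside its children. On each of the $\lfloor\log t\rfloor+1$ internal levels, the sets $J$ are disjoint and the budgets sum to $t$. The leaves and the initial sorting add $\widetilde O(n+t)$. ∎

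*Proof of Theorem 1.* Stop the algorithm, with answer 0, once it exceeds ten times the bound of Lemma 8. By Markov's inequality and Lemma 7, such a run returns $\mathrm{OPT}$ with probability at least $4/5$. It never returns more. The largest answer among $O(\log n)$ independent runs is therefore correct with probability at least $1-n^{-c}$. ∎

### 3.3 Recovering the items

To output a solution, store all sequences and trace the chosen entry backwards. At a convolution, find a maximizing pair by one linear scan. At an entrywise maximum, follow a copy that attains it. At a sequence $S_a$, output the item that defined the entry, if any. The time is linear in the total length of the stored sequences, so the bound of Theorem 1 is unchanged.

## 4 Reduced profits

*Proof of Lemma 3.* The set $G:=\{1,\dots,b-1\}$ is feasible, and $w(G)>t-w_b$. Reduced profits are non-negative inside $G$ and non-positive outside it. Since $\rho w_b=p_b\le p_{\max}$, we get
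$$p(Z)\ge p(G)=g(\mathcal I)+\rho\,w(G)\ge g(\mathcal I)+\rho t-p_{\max}.$$
By (1), $p(Z\setminus J)\le g(\mathcal I\setminus J)+\rho\,w(Z\setminus J)$. Subtracting yields
$$p(Z\cap J)\ge g(J)+\rho\,\big(t-w(Z\setminus J)\big)-p_{\max}. \tag{3}$$
Part (a) follows because $t-w(Z\setminus J)\ge w(Z\cap J)$.

For (b), taking $J=\emptyset$ in (3) gives $t-w(Z)\le p_{\max}/\rho\le W$. For $i\in Z$, taking $J=\{i\}$ in (a) gives $\rho w_i\le p_i+p_{\max}\le2p_{\max}$, so $w_i\le W$. ∎

## 5 Monotone max-plus convolution by bisection

After shifting indices and values, we may assume that the non-decreasing sequences $A$ and $B$ have indices in $\{0,\dots,N-1\}$ and entries in $\{0,\dots,M\}$. We derive Theorem 2 from a counting statement.

**Lemma 9.** *Suppose we are given a target $c_k\in\{0,\dots,2M+2\}$ for every index $k$ of $A\star B$. Then all the numbers $|\{i:A[i]+B[k-i]=c_k\}|$ can be computed, without error, in total expected time $\widetilde O(N\sqrt M)$.*

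*Proof of Theorem 2.* If all entries are 0, the problem is trivial. Otherwise, recursively compute $C':=\lfloor A/2\rfloor\star\lfloor B/2\rfloor$, where rounding is entrywise and preserves monotonicity. Then
$$(A\star B)[k]\in\{2C'[k],\ 2C'[k]+1,\ 2C'[k]+2\}.$$
Three applications of Lemma 9 tell us, for every $k$, which of these candidates have the form $A[i]+B[k-i]$. The largest such candidate is $(A\star B)[k]$. The recursion has depth $O(\log(M+1))$. ∎

*Proof of Lemma 9.* Choose $q$ uniformly among the first $\lceil\sqrt M\rceil$ primes, so that $q=\widetilde O(\sqrt M)$. Using the FFT, compute
$$\Big(\sum_i x^i\,y^{A[i]\bmod q}\Big)\Big(\sum_j x^j\,y^{B[j]\bmod q}\Big)$$
in time $\widetilde O(N\sqrt M)$. Now fix $k$. Adding the coefficients of $x^ky^e$ for the two exponents $0\le e<2q$ congruent to $c_k$ gives the number of $i$ with
$$A[i]+B[k-i]\equiv c_k\pmod q.$$

Call an integer $v$ *false* if $v\equiv c_k\pmod q$ but $v\ne c_k$. It remains to count, and subtract, the indices $i$ for which $A[i]+B[k-i]$ is false. We do so in expected time $\widetilde O(\sqrt M)$ for each $k$.

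**Algorithm.** The indices $i$ for which both $A[i]$ and $B[k-i]$ exist form an interval, which we process recursively. By monotonicity, on a subinterval $[i_1,i_2]$ all sums $A[i]+B[k-i]$ lie in the integer interval
$$V:=\big[\,A[i_1]+B[k-i_2],\ \ A[i_2]+B[k-i_1]\,\big]\subseteq[0,2M].$$
The following rules therefore return the exact count for $[i_1,i_2]$.

1. If $V$ contains no false integer, return 0.
2. Otherwise, if $|V|=1$, return $i_2-i_1+1$.
3. Otherwise $i_1<i_2$. *Split* $[i_1,i_2]$ into two halves and return the sum of their counts.

The test in rule 1 takes $O(1)$ arithmetic operations: count the integers of $V$ congruent to $c_k$, and subtract one if $c_k\in V$.

**Running time.** The work is proportional to one plus the number of splits. For $v\in[0,2M]$ with $v\ne c_k$, the number $|v-c_k|\le2M+2$ has at most $\log(2M+2)$ prime divisors. So each fixed $v\in[0,2M]$ is false with probability at most
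$$\varepsilon:=\frac{\log(2M+2)}{\sqrt M}.$$

Consider the full bisection tree, continued down to single indices. Neither this tree nor its intervals $V$ depend on $q$. For a node $[i_1,i_2]$, let
$$d:=|V|-1=\big(A[i_2]-A[i_1]\big)+\big(B[k-i_1]-B[k-i_2]\big).$$
The algorithm splits this node only if $d\ge1$ and one of the $d+1\le2d$ integers of $V$ is false. This has probability at most $2d\varepsilon$.

The nodes on one level are disjoint intervals, so by monotonicity their values $d$ sum to at most $2M$. Each level thus contributes at most $4M\varepsilon=\widetilde O(\sqrt M)$ splits in expectation. There are at most $\lceil\log N\rceil+1$ levels, which proves the lemma. ∎
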